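\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\srank}{srank}
\DeclareMathOperator{\prank}{prank}
\DeclareMathOperator{\oprank}{oprank}
\DeclareMathOperator{\drank}{drank}
\DeclareMathOperator{\grank}{grank}
\DeclareMathOperator{\Sym}{Sym}

\title{Partition ranks and hyperdeterminantal minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

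\begin{document}

\begin{abstract}
Amanov and Yeliussizov showed that nonvanishing of Cayley's first hyperdeterminant forces full odd partition rank, and large partition rank in positive characteristic. We prove converses to both results. Over a perfect field of characteristic $p>0$, the partition rank of a $d$-tensor equals the size of its largest nonzero hyperdeterminantal minor, up to a factor depending only on $d$ and $p$. In characteristic zero this size determines the odd partition rank up to a polynomial, and the slice rank of a $4$-tensor up to a logarithmic factor. As an application, we find subtensors of linear size and linear partition rank in positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tensors and ranks}
Fix $d\ge2$ and a field $\F$. Let $\mathsf T^d(n)$ be the space of {\it $d$-tensors} $T:[n]^d\to\F$. Call a tensor a {\it product} if it has the form
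$$
T_1\big((i_a)_{a\in A}\big)\cdot T_2\big((i_b)_{b\in B}\big),\qquad [d]=A\sqcup B,\quad 1\in A,\quad B\neq\varnothing .
$$
Each of the following ranks is the least number of products of a given kind that sum to $T$:
\begin{itemize}
\item the {\it partition rank} $\prank(T)$ of Naslund \cite{nas} allows all products;
\item the {\it slice rank} $\srank(T)$ of Tao \cite{tao} requires $|A|=1$ or $|B|=1$;
\item the {\it odd partition rank} $\oprank(T)$ of Amanov and Yeliussizov \cite{ay} requires $|B|$ to be odd.
\end{itemize}
The last two agree when $d=4$.

We also use the {\it geometric rank} $\grank(T)$ \cite{kmz}. It is the codimension, over $\overline\F$, of the variety of tuples $(x_1,\ldots,x_{d-1})$ with $T(x_1,\ldots,x_{d-1},\cdot)=0$, and it is at most the slice rank. It is known that
\begin{equation}\label{eq:known}
\prank(T)\le C_d\,\grank(T)\qquad\text{over every perfect field,}
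\end{equation}
where $C_d$ denotes a constant depending only on $d$. This is due to Cohen and Moshkovitz \cite{cm} for algebraically closed fields, and to Chen and Ye \cite{cy2} for infinite perfect fields. Over finite fields it combines two linear bounds that are uniform in the field: partition rank in terms of analytic rank \cite{cy3}, and analytic rank in terms of geometric rank \cite{cy1,mz}.

\subsection{Hyperdeterminantal minors}
Cayley's first hyperdeterminant \cite{cay} of $X\in\mathsf T^d(k)$ is
$$
\det(X)=\sum_{\sigma_2,\ldots,\sigma_d\in S_k}\sgn(\sigma_2\cdots\sigma_d)\prod_{i=1}^kX(i,\sigma_2(i),\ldots,\sigma_d(i)).
$$
A {\it $k$-minor} of $T\in\mathsf T^d(n)$ is the hyperdeterminant of a tensor $T(\phi_1(i_1),\ldots,\phi_d(i_d))$, for some maps $\phi_j:[k]\to[n]$. The minor is {\it proper} if all $\phi_j$ are injective, so that it comes from a subtensor. For even $d$ every nonzero minor is proper. Define the {\it hyperdeterminantal rank}
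$$
\drank(T):=\max\{k: T\text{ has a nonzero $k$-minor}\},\qquad \drank(0):=0.
$$
In this notation, the main theorem of \cite{ay} and its companion in characteristic $p>0$ read
\begin{equation}\label{eq:ay}
\drank(T)\le\oprank(T),\qquad\qquad \drank(T)\le(p-1)\prank(T).
\end{equation}

\subsection{Bounding rank functions from both sides}
We show that minors also bound these ranks from above. In positive characteristic the bound is linear.

\begin{theorem}[see Theorem~\ref{thm:p}]\label{intro:p}
Over a perfect field of characteristic $p>0$, every $d$-tensor satisfies
$$
\frac{\drank(T)}{p-1}\ \le\ \prank(T)\ \le\ C_d\,(p+1)^{d-2}\,\drank(T).
$$
\end{theorem}

In characteristic zero, minors detect the odd partition rank instead.

\begin{theorem}[see Theorem~\ref{thm:0}]\label{intro:0}
Over a field of characteristic $0$, every $d$-tensor satisfies
$$
\drank(T)\ \le\ \oprank(T)\ \le\ \big(2d\,(\drank(T)+1)\big)^{2^{d-1}}.
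$$
\end{theorem}

\begin{theorem}[see Theorem~\ref{thm:4}]\label{intro:4}
Over a field of characteristic $0$, every $4$-tensor with $\drank(T)=k$ satisfies
$$
k\le\srank(T)\le Ck\log(k+1),
$$
where $C$ is an absolute constant.
\end{theorem}

Thus the lower bound of \cite{ay} is complete in characteristic zero: the odd partition rank of a family of tensors is unbounded exactly when the family has arbitrarily large nonzero minors. We do not obtain a linear bound in characteristic zero; see Sec.~\ref{sec:open}.

Let us compare this with earlier work. For $d=3$ in characteristic zero, $\drank$ and $\oprank$ are the commutative and noncommutative ranks of a matrix space, which differ by a factor of at most $2$ \cite{fl,fr}. For general $d$, Bik, Draisma and Eggermont \cite{bde} showed that a nontrivial equation satisfied by all restrictions of $T$ bounds $\prank(T)$. Effective versions of their argument \cite{dk,bdlz} give bounds polynomial in the degree of the equation, and hence in $\drank(T)$. Theorem~\ref{intro:p} replaces such a polynomial by a linear function. Neither these results nor \eqref{eq:known} control the odd partition rank, which can equal $n$ when the partition rank is $1$. We know of no earlier upper bound on $\oprank$ in terms of $\drank$ for $d\ge4$.

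\subsection{Subtensors of large rank}
Karam \cite{kar} proved that large partition rank is witnessed by a subtensor of bounded size, and Draisma and Karam \cite{dk} obtained polynomial bounds over every field. In positive characteristic we get linear bounds, with a subtensor that carries an explicit certificate.

\begin{corollary}\label{cor:sub}
Let $\F$ be perfect of characteristic $p>0$. If $\prank(T)\ge C_d(p+1)^{d-2}\ell$, then $T$ has an $\ell\times\cdots\times\ell$ subtensor with nonzero hyperdeterminant. This subtensor has odd partition rank $\ell$ and partition rank at least $\ell/(p-1)$.
\end{corollary}

For $p=2$ the subtensor therefore has full partition rank.

\section{Minors and the exterior algebra}

We view $T$ as an element of $V_1\otimes\cdots\otimes V_d$, where the $V_i$ have bases and may have different finite dimensions. For $x\in V_1^*$ let $T(x)\in V_2\otimes\cdots\otimes V_d$ be the corresponding {\it slice}. Dual basis vectors give the {\it coordinate slices}.

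A {\it form of type $I$}, where $\varnothing\ne I\subseteq[d]$, is an element of $\bigotimes_{i\in I}V_i$. Its {\it order} is $|I|$. We multiply forms in the exterior algebra $\Lambda(V_1\oplus\cdots\oplus V_d)$. Forms of odd order anticommute and square to zero. A form of even order is a sum of commuting monomials of square zero, so its $p$-th power vanishes in characteristic $p>0$.

\begin{lemma}\label{lem:prod}
The tensor $T$ has a nonzero $k$-minor if and only if some product of $k$ slices is nonzero. It has a nonzero proper $k$-minor if and only if some product of $k$ coordinate slices with distinct indices is nonzero.
\end{lemma}
\begin{proof}
Multiply the coordinate slices with indices $\phi_1(1),\ldots,\phi_1(k)$. If $\phi_2,\ldots,\phi_d$ are injective, the coefficient of $\prod_{j\ge2}e^{(j)}_{\phi_j(1)}\cdots e^{(j)}_{\phi_j(k)}$ in this product is, up to sign, the minor given by $\phi_1,\ldots,\phi_d$. If one of them is not injective, the terms of the minor cancel in pairs. Finally, a product of slices is multilinear in its factors.
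\end{proof}

In particular, $\drank$ is unchanged by field extensions, and it does not increase when linear maps are applied to the $V_i$. The lemma also gives a short proof of both inequalities \eqref{eq:ay}.

\begin{proposition}
If $T$ is a sum of $r$ products with $|B|$ odd and $s$ products with $|B|$ even, then $\drank(T)\le r+(p-1)s$ in characteristic $p>0$. If $s=0$, then $\drank(T)\le r$ over any field.
\end{proposition}
\begin{proof}
All slices lie in the ideal generated by the $r+s$ factors of type $B$. A product of more than $r+(p-1)s$ such factors contains the square of an odd one or the $p$-th power of an even one.
\end{proof}

\begin{example}\label{ex}
Partition $[d]$ into $l$ blocks, and suppose that every block not containing $1$ has even size. Let $X\in\mathsf T^d(k)$ be the outer product of the diagonal identity tensors on the blocks. The nonzero terms of $\det(X)$ are those where $\sigma_j$ is constant on each block, with $\sigma_1=\mathrm{id}$. Hence $\det(X)=(k!)^{l-1}$; compare \cite{ay}.

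In particular, $\delta(i_1,i_2)\delta(i_3,i_4)\in\mathsf T^4(n)$ has partition rank $1$ and slice rank $n$. Its hyperdeterminantal rank is $n$ in characteristic $0$ and $\min(n,p-1)$ in characteristic $p$. So the two ranks in Theorems~\ref{intro:p} and~\ref{intro:0} cannot be interchanged.
\end{example}

\section{Positive characteristic}\label{sec:p}

\begin{theorem}\label{thm:p}
Let $\F$ be any field of characteristic $p>0$, and let $k$ be the largest size of a nonzero proper minor of $T$. Then
$$
\grank(T)\le2(p+1)^{d-2}k.
$$
\end{theorem}

Together with \eqref{eq:known} and \eqref{eq:ay} this gives Theorem~\ref{intro:p}. It also gives Corollary~\ref{cor:sub}, since every subproduct of a nonzero product of slices is nonzero.

The idea is that a longest nonzero product of slices is annihilated by the other slices. This prevents many slices from acting freely on the exterior algebra in low degrees, and we pass this failure down one direction at a time. Throughout this section we may and do assume that $\F$ is algebraically closed.

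\subsection{Free operators}
Let $R=\bigoplus_{j\ge0}R_j$ be a finite-dimensional graded space. Let $\mathcal C$ be a vector space acting on $R$ by operators of degree one, in one of two ways:
\begin{itemize}
\item[(odd)] the operators anticommute and square to zero; put $q=2$;
\item[(even)] $\operatorname{char}\F=p>0$, and the operators commute and have $p$-th power zero; put $q=p$.
\end{itemize}
The odd case is allowed in any characteristic. Then $R$ is a module over $D=\Lambda(\mathcal C)$, respectively over $D=\Sym(\mathcal C)/(x^p:x\in\mathcal C)$.

\begin{definition}
An operator $x\in\mathcal C$ is {\it $m$-free} on $R$ if $R_j\cap\ker x\subseteq x^{q-1}R$ for all $j\le m$.
\end{definition}

Equivalently, in a homogeneous Jordan basis, every chain that ends in degree at most $m$ has length $q$. For an $m$-free $x$ this shows that
\begin{gather}
R_j\cap\ker x^{q-1}\subseteq xR\qquad\text{for } j\le m-q+2,\label{eq:free}\\
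H_R(t)\equiv(1+t+\cdots+t^{q-1})\,H_{R/xR}(t)\pmod{t^{m+2}},\label{eq:hilb}
\end{gather}
where $H$ denotes the Hilbert series.

The next two lemmas are a graded form of Dade's lemma \cite{dade}; see \cite{am,aah} for related results. We include proofs because the loss in degree matters here.

\begin{lemma}\label{lem:pencil}
Let $x,y\in\mathcal C$. If $x$ and all $y+\lambda x$, $\lambda\in\F$, are $m$-free on $R$, then $y$ is $(m-q+1)$-free on $R/xR$.
\end{lemma}
\begin{proof}
Fix $j\le m-q+1$, and put $N=\ker x$,
\begin{gather*}
Z=\{v\in R_j: yv\in xR\},\qquad Z_0=R_j\cap(xR+y^{q-1}R),\\
H=(N_{j+q-1}\cap\ker y)/y^{q-1}N_j .
\end{gather*}
We must show that $Z=Z_0$. By $m$-freeness and \eqref{eq:free}, the map $x^{q-1}:(R/xR)_i\to N_{i+q-1}$ is bijective for $i\le j$ and injective for $i=j+1$. It commutes with $y$ up to sign, so it induces an isomorphism $Z/Z_0\to H$.

Suppose that $Z=Z_0\oplus Z_1$ with $Z_1\neq0$. Choose a linear map $u:Z_1\to R_j$ with $yv=xu(v)$. For $v\in Z_1$ and $\lambda\in\F$ put
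$$
w=y+\lambda x,\qquad u_\lambda=u(v)+\lambda v,\qquad\text{so that}\quad wv=xu_\lambda .
$$
The vector $w^{q-1}u_\lambda$ is killed by $w$. It is also killed by $x$, because $xw^{q-1}u_\lambda=\pm w^qv=0$. So $v\mapsto w^{q-1}u_\lambda$ defines a linear map $Z_1\to H$. This map is a polynomial of degree $q$ in $\lambda$ whose leading coefficient $x^{q-1}$ is an isomorphism. Its determinant therefore has a root $\lambda$.

For this $\lambda$ there are $0\ne v\in Z_1$ and $z\in N_j$ with $w^{q-1}u_\lambda=y^{q-1}z=w^{q-1}z$. By \eqref{eq:free} for $w$, we have $u_\lambda-z=wu'$ for some $u'\in R_{j-1}$. Then $wv=xwu'=\pm wxu'$, so $v\mp xu'\in R_j\cap\ker w\subseteq w^{q-1}R$. Hence $v\in Z_0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:dade}
Let $\dim\mathcal C=c$, and suppose that every nonzero $x\in\mathcal C$ is $(m+(c-1)(q-1))$-free on $R$. Let $\overline R$ be a graded complement to $\mathcal CR$ in $R$. Then the map $D\otimes\overline R\to R$ is surjective, and it is bijective in degrees at most $m+1$.
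\end{lemma}
\begin{proof}
Surjectivity follows by induction on the degree. Take a basis $x_1,\ldots,x_c$ of $\mathcal C$. By Lemma~\ref{lem:pencil} and induction on $i$, every element of $\mathcal C$ outside $\langle x_1,\ldots,x_i\rangle$ is $(m+(c-1-i)(q-1))$-free on $R/(x_1,\ldots,x_i)R$. Applying \eqref{eq:hilb} $c$ times shows that $D\otimes\overline R$ and $R$ have equal dimensions in degrees at most $m+1$.
\end{proof}

\subsection{Passing to slices}
We grade $\Lambda(V_1\oplus\cdots\oplus V_e)$ by giving multidegree $(a_1,\ldots,a_e)$ the degree $\max_ia_i$. Multiplication by $f\in V_1\otimes\cdots\otimes V_e$ then has degree one, and it is odd or even according to the parity of $e$. We call $f$ {\it $m$-free} if this operator is $m$-free.

\begin{lemma}\label{lem:top}
Suppose that $\operatorname{char}\F>0$ or that $d$ is even. Let $k$ be the largest size of a nonzero proper minor of $T$. Then every $(2k+1)$-dimensional subspace of $V_1^*$ contains an $x\neq0$ such that $T(x)$ is not $2k$-free.
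\end{lemma}
\begin{proof}
By Lemma~\ref{lem:prod} there is a nonzero product $\omega\in R:=\Lambda(V_2\oplus\cdots\oplus V_d)$ of $k$ distinct coordinate slices. It has degree $k$ and is killed by every other coordinate slice. Hence the given subspace contains a subspace $\mathcal C$ of dimension $c=\lfloor k/(q-1)\rfloor+1$ whose slices kill $\omega$.

Suppose that all nonzero $x\in\mathcal C$ give $2k$-free slices. Then Lemma~\ref{lem:dade} applies with $m=k$, so $\omega$ lifts to an element of $D\otimes\overline R$ killed by $\mathcal C$. But the socle of $D$ lies in degree $c(q-1)>k$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $\operatorname{char}\F=p>0$ and $e\ge2$, and suppose that $f\in V_1\otimes\cdots\otimes V_e$ is not $m$-free. Then every $(2m+1)$-dimensional subspace of $V_1^*$ contains an $x\ne0$ such that $f(x)$ is not $(p+1)m$-free.
\end{lemma}
\begin{proof}
Let $q$ and $q'$ be the exponents attached to $f$ and to its slices. Put
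$$
c=m+\lfloor m/(q'-1)\rfloor+1\le2m+1 .
$$
Suppose that all nonzero vectors of a $c$-dimensional subspace $\mathcal C\subseteq V_1^*$ give $(p+1)m$-free slices. We show that $f$ is $m$-free.

Extend a basis $x_1,\ldots,x_c$ of $\mathcal C$ to a basis $(x_j)$ of $V_1^*$, with dual basis $(\theta_j)$. Then $f=\sum_j\theta_jf(x_j)$. Let $\mathsf B$ be the supercommutative algebra generated by $\Lambda(\theta_1,\ldots,\theta_c)$ and $D$, so that $\mathsf B=\Lambda(\theta_1,\ldots,\theta_c)\otimes D$ is bigraded. Put $f_0=\sum_{j\le c}\theta_jx_j\in\mathsf B$.

\smallskip
{\it Step 1. In bidegrees $(a,b)$ with $a,b\le m$, the kernel of $f_0$ on $\mathsf B$ lies in $f_0^{q-1}\mathsf B$.}

Let $e$ be odd, so that $q=2$ and $q'=p$. Then $(\mathsf B,f_0)$ is a tensor product of $c$ complexes, and the cohomology of the $j$-th one has basis $\theta_j,\,x_j^{p-1}$. So all cohomology lies in bidegrees with $a+b/(p-1)=c$. This is impossible for $a,b\le m$.

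Let $e$ be even, so that $q=p$, $q'=2$ and $c=2m+1$. Put $t_j=\theta_jx_j$. Under the $t_j$, the algebra $\mathsf B$ is a direct sum of modules
$$
M_J=\F[t_j:j\in J]/(t_j^2)\cdot g,\qquad J\subseteq[c],
$$
where $g$ is a monomial containing exactly one of $\theta_j,x_j$ for each $j\notin J$, and neither for $j\in J$. We claim that, in a suitable homogeneous Jordan basis for $f_0$ on $M_J$, every chain either has length $p$ or is symmetric about $t$-degree $|J|/2$.

Adding one variable $t$ turns a chain of length $s$ into $\F[u,t]/(u^s,t^2)$ with the operator $u+t$. If $s=p$, this consists of two chains of length $p$. If $s<p$, then $(u+t)^s=su^{s-1}t\ne0$, and the module is generated by $1$ and $t$. So there is one chain in degrees $0,\ldots,s$ and one, possibly empty, in degrees $1,\ldots,s-1$. The claim follows by induction on $|J|$. Thus every chain of length less than $p$ ends in total degree at least $(c-|J|)+|J|=c>2m$.

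\smallskip
{\it Step 2.} Let $R=\Lambda(V_2\oplus\cdots\oplus V_e)$. Since $m+(c-1)(q'-1)\le(p+1)m$, Lemma~\ref{lem:dade} shows that the map of $\mathsf B$-modules
$$
\mathsf B\otimes\Lambda(\theta_j:j>c)\otimes\overline R\longrightarrow\Lambda(V_1)\otimes R
$$
is bijective in $R$-degrees at most $m+1$. By Step~1, the operator $f_0$ is $m$-free on $\Lambda(V_1)\otimes R$.

Now let $v\in\Lambda^a(V_1)\otimes R_b$ satisfy $fv=0$, where $a,b\le m$. Let $v_0$ be the part of $v$ of lowest degree in the variables $\theta_j$, $j>c$. The operator $f_0$ preserves this degree and $f-f_0$ raises it. So $f_0v_0=0$, and $v_0=f_0^{q-1}u$ for some $u$ that is homogeneous in all these gradings. Then $v-f^{q-1}u$ is killed by $f$, and its lowest degree is higher. Repeating this gives $v\in f^{q-1}(\Lambda(V_1)\otimes R)$.
\end{proof}

\subsection{Counting dimensions}
For a form $f$ of order one, put $\grank(f)=0$ if $f=0$, and $\grank(f)=\infty$ otherwise.

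\begin{lemma}\label{lem:fibre}
Let $f$ have order $e\ge2$. If every $(c+1)$-dimensional subspace of $V_1^*$ contains an $x\ne0$ with $\grank(f(x))\le g$, then $\grank(f)\le c+g$.
\end{lemma}
\begin{proof}
The set $Y=\{x:\grank(f(x))\le g\}$ is a constructible cone containing $0$. It has codimension at most $c$, since otherwise its closure would meet a general $(c+1)$-dimensional subspace only in $0$. The variety defining $\grank(f)$ has fibres of codimension at most $g$ over $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
We claim that if a form $f$ of order $e$ is not $m$-free, then
$$
\grank(f)\le\big((p+1)^{e-1}-1\big)m .
$$
For $e=1$, every nonzero form is $m$-free, so $f=0$. For $e\ge2$, Lemmas~\ref{lem:descent} and~\ref{lem:fibre} and induction give
$$
\grank(f)\le2m+\big((p+1)^{e-2}-1\big)(p+1)m\le\big((p+1)^{e-1}-1\big)m .
$$
Now Lemmas~\ref{lem:top} and~\ref{lem:fibre} give $\grank(T)\le2k+\big((p+1)^{d-2}-1\big)\cdot2k$.
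\end{proof}

\section{Characteristic zero}

\begin{theorem}\label{thm:0}
Let $\operatorname{char}\F=0$ and $K=\drank(T)+1$. Then $\oprank(T)\le(2dK)^{2^{d-1}}$.
\end{theorem}

We write $T$ as a polynomial in a few forms that can be replaced by arbitrary tensors without creating a nonzero $K$-minor. Example~\ref{ex} then forces an odd factor in every monomial. The differentiation step below is the shifting argument of \cite{dra,bde}.

\subsection{Presentations}
In this section forms are multiplied by outer products. A {\it frame} $v$ is a choice of $K$ vectors $v^i_1,\ldots,v^i_K\in V_i^*$ for each $i\in[d]$. For a form $f$ of type $I$, let $f|_v$ be the array of values $f\big((v^i_{\alpha_i})_{i\in I}\big)$, $\alpha\in[K]^I$. By multilinearity, $\det(T|_v)$ is a linear combination of $K$-minors, so it vanishes for every frame.

A {\it presentation} of $T$ over a field $\LL\supseteq\F$ consists of finitely many forms $f_a$, of types $I_a$, and a polynomial $F$ in variables $X_a$ with $T=F(f)$. We require that the types of the variables in each monomial of $F$ partition $[d]$. Then $F(Y)\in\mathsf T^d(K)$ is defined for any arrays $Y_a:[K]^{I_a}\to\LL$.

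\begin{definition}
A presentation has {\it level $e$} if $\det F(Y)=0$ whenever $Y_a=f_a|_v$ for all $a$ with $|I_a|\le e$, where $v$ is any frame and the other $Y_a$ are arbitrary. It is {\it $r$-bounded at level $e$} if, in addition:
\begin{itemize}
\item it has at most $r$ forms of order $e$;
\item every form of smaller order is obtained from one of these by filling some arguments with vectors from a {\it pool}, which contains at most $r$ vectors of each $V_i^*$.
\end{itemize}
\end{definition}

The level condition is a polynomial identity, so it persists under field extensions.

\begin{lemma}\label{lem:level}
Let $e\ge1$. From a presentation over $\LL$ that is $r$-bounded at level $e$, one can construct a presentation over a purely transcendental extension of $\LL$ that is $2dKr^2$-bounded at level $e-1$. It has the same forms of order greater than $e$, and at most $r$ forms of order $e$.
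\end{lemma}
\begin{proof}
Let $u_1,u_2,\ldots$ be frames whose coordinates are independent indeterminates, and put $\LL_s=\LL(u_1,\ldots,u_s)$. Add the vectors of $u_1,\ldots,u_s$ to the pool. Let $\mathcal B_s$ be the family of all forms of order between $1$ and $e-1$ obtained by filling arguments of the order $e$ forms $f_a$ from this pool. It contains the old forms of order less than $e$. Let $U_s$ be the $\LL_s$-span of all products of members of $\mathcal B_s$ that have order $e$.

The dimension of the span of the order $e$ forms $f_a$ modulo $U_s$ is at most $r$, and it does not increase with $s$. So it is the same for $s$ and $s+1$, for some $s\le r$. Fix this $s$, and choose a basis $(f_a)_{a\in\mathcal J}$ modulo $U_s$. These forms remain independent modulo $U_{s+1}$.

Express the other forms of order $e$ through $(f_a)_{a\in\mathcal J}$ and $\mathcal B_s$, and substitute in $F$. This gives a presentation $F'$ over $\LL_s$, still of level $e$. Its forms are those of order greater than $e$, those indexed by $\mathcal J$, and $\mathcal B_s$. The new pool has at most $r+Kr\le2Kr$ vectors in each direction, so there are at most $2dKr^2$ forms of order $e-1$. The other members of $\mathcal B_s$ arise from these by filling more arguments.

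It remains to show that $F'$ has level $e-1$. Put $v=u_{s+1}$, and let $S$ be the $\LL_s$-algebra generated by the entries of $b|_v$, $b\in\mathcal B_s$.

\smallskip
{\it Claim. The entries of the arrays $f_a|_v$, $a\in\mathcal J$, are algebraically independent over $S$.}

Otherwise take a nonzero relation $P$ over $S$ of least degree. The characteristic is zero, so some partial derivative $\partial_{a_0,\alpha}P$ is a nonzero polynomial. By minimality it does not vanish at these entries. Put $I=I_{a_0}$.

Write the coefficients of $P$ as polynomials in the entries of the arrays $b|_v$. The relation becomes a polynomial identity in the coordinates of $v$. For $i\in I$ replace $v^i_{\alpha_i}$ by $v^i_{\alpha_i}+\tau_ix_i$, and extract the coefficient of $\prod_{i\in I}\tau_i$.

In a single entry, the coefficient of $\prod_{i\in J}\tau_i$, for $\varnothing\ne J\subsetneq I$, is either zero or a member of $\mathcal B_{s+1}$ evaluated at $(x_i)_{i\in J}$. All forms involved have order at most $e=|I|$. So the full product $\prod_{i\in I}\tau_i$ occurs only in the $\alpha$-entries of the $f_a$ with $I_a=I$, where its coefficient is $f_a((x_i)_{i\in I})$. Hence
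$$
\sum_{a\in\mathcal J,\ I_a=I}(\partial_{a,\alpha}P)\,f_a\in U_{s+1},
$$
with the derivatives evaluated at the original entries. This contradicts independence modulo $U_{s+1}$, and proves the claim.

\smallskip
Fix arrays $Y_a$ over $\LL_s$ for $|I_a|>e$, and substitute $b|_v$ for each $b\in\mathcal B_s$. Then $\det F'$ is a polynomial over $S$ in the entries of the $Y_a$, $a\in\mathcal J$. It vanishes at $Y_a=f_a|_v$, so it is zero by the claim. Since $v$ is generic, the same holds for every frame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:0}]
The presentation consisting of $T$ alone is $1$-bounded at level $d$. Apply Lemma~\ref{lem:level} $d$ times. We obtain a presentation of level $0$, over a purely transcendental extension $\LL$ of $\F$, with at most $(2dK)^{2^{d-e}-1}$ forms of each order $e$. So it has at most $(2dK)^{2^{d-1}}$ forms in all, and $\det F(Y)=0$ for all $Y$.

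Suppose that a monomial of $F$, with coefficient $c\neq0$ and $l$ factors, has no factor whose type is of odd size and omits $1$. Set its variables to diagonal identity tensors and all other variables to zero. No other monomial survives, so Example~\ref{ex} gives $\det F(Y)=c^K(K!)^{l-1}\neq0$, a contradiction.

So every monomial has such a factor. Grouping the monomials by this factor bounds the odd partition rank over $\LL$ by the number of forms. Since $\F$ is infinite, the decomposition can be specialized to $\F$.
\end{proof}

\section{The slice rank of \texorpdfstring{$4$}{4}-tensors}

\begin{theorem}\label{thm:4}
Let $\operatorname{char}\F=0$, $d=4$ and $\drank(T)=k$. Then $\srank(T)\le Ck\log(k+1)$ for an absolute constant $C$.
\end{theorem}

We use Derksen's $G$-stable rank $\mathrm{rk}^G$ \cite{der}. Over perfect fields it is unchanged by field extensions and satisfies $\frac2d\srank\le\mathrm{rk}^G\le\srank$. The entries of $T$ generate a field that embeds in $\C$. So, at the cost of a factor of $2$, we may assume that $\F=\C$.

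\subsection{Cubic forms}
Let $0\ne Q\in W_1\otimes W_2\otimes W_3$, and let $\alpha_1,\alpha_2,\alpha_3>0$. Given Hermitian inner products on the $W_i$, let $\Phi_i$ be the $i$-th flattening of $Q/\|Q\|$, and put $\sigma_i=\|\Phi_i\|_{\mathrm{op}}^2$. By \cite[Theorems~2.4 and~5.2]{der},
\begin{equation}\label{eq:der}
\sup\ \min_i\frac{\alpha_i}{\sigma_i}\ =\ \inf\ \sum_i\alpha_i\,w(W_i).
\end{equation}
The supremum is over all inner products. The infimum is over all bases of the $W_i$ and nonnegative weights on the basis vectors such that every monomial of $Q$ has total weight at least $1$. Here $w(W_i)$ is the total weight of the basis of $W_i$.

\begin{lemma}\label{lem:cubic}
Let $m_1,m_2,m_3>0$. Suppose that multiplication by $Q$ on $\Lambda(W_1\oplus W_2\oplus W_3)$ has nonzero cohomology in a multidegree $(a_1,a_2,a_3)$ with $a_i\le m_i$. Then there are subspaces $U_i\subseteq W_i$ such that $Q$ lies in the ideal generated by $U_1,U_2,U_3$ and $\sum_i\dim U_i/m_i<10$.
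\end{lemma}
\begin{proof}
The case $Q=0$ is trivial. Otherwise take any inner products and orthonormal bases, and scale so that $\|Q\|=1$. For a set $S$ of basis vectors, let $Q_S$ be multiplication by the contraction of $Q$ with $S$. Moving all contractions to the right by the relations $e_\beta^*e_\gamma+e_\gamma e_\beta^*=\delta_{\beta\gamma}$ gives
$$
Q^*Q+QQ^*=1-\sum_{|S|=2}Q_SQ_S^*+\sum_{|S|=1}Q_SQ_S^*.
$$
The last sum is positive semidefinite. The middle sum is the derivation that extends the operators $\Phi_i\Phi_i^*$ on the $W_i$, so its norm in multidegree $(a_1,a_2,a_3)$ is at most $\sum_ia_i\sigma_i$. A nonzero cohomology class has a representative killed by both $Q$ and $Q^*$. Therefore $\sum_im_i\sigma_i\ge1$.

So the left side of \eqref{eq:der} is at most $3$ for $\alpha_i=1/m_i$. Choose bases and weights with $\sum_iw(W_i)/m_i<10/3$. Let $U_i$ be spanned by the basis vectors of weight at least $1/3$. Every monomial of $Q$ contains such a vector, and $\dim U_i\le3w(W_i)$.
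\end{proof}

\begin{corollary}\label{cor:pr4}
If $d=4$ and $\drank(T)=k$, then $\prank(T)\le22\,C_4k$.
\end{corollary}
\begin{proof}
We may assume that $k\ge1$. By Lemma~\ref{lem:cubic}, a slice $T(x)$ that is not $2k$-free has slice rank, and hence geometric rank, less than $20k$. Lemmas~\ref{lem:top} and~\ref{lem:fibre} give $\grank(T)\le22k$. Now apply \eqref{eq:known}.
\end{proof}

\subsection{Removing products of two matrices}
Suppose that
\begin{equation}\label{eq:BA}
T=\sum_{a=1}^rB_aA_a,\qquad B_a\in V_1\otimes V_j,\quad A_a\in V_{j'}\otimes V_{j''},\quad\{j,j',j''\}=\{2,3,4\},
\end{equation}
where $j$ depends on $a$. According to their types, the $A_a$ fall into three families, and so do the $B_a$.

\begin{lemma}\label{lem:halve}
Let $T$ be as in \eqref{eq:BA}, with $r\ge1$ and $\drank(T)\le k$. Put $M=3k+2r$. Then for one of the six families, the cone of coefficient vectors whose linear combination has matrix rank at most $10M$ has dimension greater than $r/120$.
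\end{lemma}
\begin{proof}
Suppose that all six cones have dimension at most $r/120$. Let $E=\Lambda(V_2\oplus V_3\oplus V_4)$, now graded by total degree. By Lemma~\ref{lem:prod}, there is a nonzero homogeneous $\omega\in E$, of degree at most $3k$, that is killed by all slices. Consider the supercommutative algebra
$$
\mathcal G=\C[y_1,\ldots,y_r]\otimes\Sym(V_1)\otimes\Lambda(\theta_1,\ldots,\theta_r)\otimes E,
$$
in which $V_1$ and the $y_a$ are even. The $B_a$ and $T$ are odd elements of $\mathcal G$, and $T\omega=0$. Put
$$
Q_0=\sum_a\theta_aA_a,\qquad Q_1=\sum_ay_aB_a,\qquad Q_2=-\sum_ay_a\theta_a,
$$
so that
$$
Q:=Q_0+Q_1+Q_2=T+\sum_a(\theta_a-B_a)(A_a-y_a).
$$
Then $\xi=\prod_a(\theta_a-B_a)\cdot\omega$ satisfies $Q\xi=0$. Moreover $\xi\notin Q\mathcal G$, because the homomorphism $y_a\mapsto A_a$, $V_1\mapsto0$ sends $Q$ to $0$ and $\xi$ to $\theta_1\cdots\theta_r\,\omega\neq0$.

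Give $\mathcal G$ two gradings:
$$
\begin{array}{l|cccc}
 & y_a & V_1 & \theta_a & V_2,V_3,V_4\\ \hline
\text{cohomological degree} & 0&1&1&0\\
\text{weight} & 0&-1&-2&1
\end{array}
$$
Each $Q_i$ has cohomological degree $1$. The weights of $Q_0,Q_1,Q_2$ are $0,0,-2$. The element $\xi$ has cohomological degree $r$, and its components have weights at most $3k$.

If $Q_0+Q_1$ were exact in degree $r$ in all weights up to $3k$, we could lower the top weight of $\xi$ repeatedly by subtracting elements of $Q\mathcal G$. Weights in degree $r$ are at least $-2r$, so this would give $\xi\in Q\mathcal G$. Hence for some $\mu\le3k$, the weight $\mu$ part $G$ of $(\mathcal G,Q_0+Q_1)$ has $H^r(G)\neq0$.

The complex $G$ consists of finitely generated free $\C[y]$-modules. In cohomological degrees at most $r$ it involves only $E$-degrees at most $M$. Let $G(y)$ be its fibre at $y\in\C^r$. We prove two vanishing statements.

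\smallskip
(a) {\it For every $y$, we have $H^i(G(y))=0$ for $i\le r/40$.}

One family of the $A_a$ has at least $r/3$ members. After a linear change of this family and of the $\theta_a$, we may assume that it contains $A_1,\ldots,A_g$, with $g\ge r/3-r/120\ge r/4$, all of whose nontrivial combinations have rank greater than $10M$. Put $Q'=\sum_{a\le g}\theta_aA_a$.

Then $Q'$ is exact in $\theta$-degrees at most $g/10$ and $E$-degrees at most $M$. Otherwise Lemma~\ref{lem:cubic}, with $(m_1,m_2,m_3)=(g/10,M,M)$, would give $\dim U_1<g$ and $\dim U_2+\dim U_3<10M$. This would yield a nontrivial combination of rank less than $10M$. Now filter $G(y)$ by the total degree in $V_1$ and the $\theta_a$ with $a>g$. The associated graded differential is $Q'$, and (a) follows.

\smallskip
(b) {\it Outside a variety $Y\subset\C^r$ of dimension at most $r/40$, we have $H^i(G(y))=0$ for $i\le r$.}

Let $Y$ be the set of $y$ for which $\sum_ay_aB_a\in V_1\otimes(V_2\oplus V_3\oplus V_4)$ has rank at most $10M$. It lies in the product of three of the cones, so $\dim Y\le r/40$. For $y\notin Y$ we can write $Q_1=\sum_{j\le\rho}z_je_j$, with independent $z_j\in V_1$, independent $e_j\in E_1$, and $\rho>M$. This Koszul differential on $\Sym(V_1)\otimes E$ has cohomology only in $E$-degrees at least $\rho$. Filtering by the $\theta$-degree gives (b).

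\smallskip
We finish as in the acyclicity lemma \cite{ps}. Let $i\le r$ be least with $H^i(G)\ne0$, and let $\mathfrak p$ be an associated prime of $H^i(G)$, of height $h$. Resolve the residue field $\kappa(\mathfrak p)$ by the Koszul complex on a regular system of parameters of $\C[y]_{\mathfrak p}$. This shows that $H^{i-h}(G\otimes\kappa(\mathfrak p))$ is the socle of $H^i(G)_{\mathfrak p}$, which is nonzero.

By semicontinuity, $H^{i-h}(G(y))\neq0$ for all $y\in V(\mathfrak p)$. By (b) we have $V(\mathfrak p)\subseteq Y$, so $i-h\le r-h\le r/40$. This contradicts (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
Let $k\ge1$. Applying to one of the $V_i$ a projection with an $s$-dimensional kernel changes $T$ by a tensor of slice rank at most $s$, and does not increase $\drank$. Take a decomposition from Corollary~\ref{cor:pr4}, and project away the factors of order one. At a cost of $O(k)$ in slice rank, we may assume that $T$ has the form \eqref{eq:BA} with $r=O(k)$.

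If $r\ge1$, take a component of dimension greater than $r/120$ of the cone in Lemma~\ref{lem:halve}. Choose a smooth point of it where the matrix rank is largest. Let $U\subseteq V_i$ and $U'\subseteq V_{i'}$ be the column and row spaces of the matrix at that point. The tangent space to the matrices of that rank is $U\otimes V_{i'}+V_i\otimes U'$. So every tangent vector to the component gives a linear combination lying in this space.

Project away $U$ and $U'$, at a cost of at most $20M=O(k)$ in slice rank. The projected family satisfies more than $r/120$ independent linear relations. Hence the new tensor has the form \eqref{eq:BA} with fewer than $119r/120$ terms. After $O(\log(k+1))$ such steps no terms remain.
\end{proof}

\section{On linear bounds in characteristic zero}\label{sec:open}

Theorem~\ref{intro:p} has the optimal order of growth for fixed $d$ and $p$. We have not proved the corresponding statement in characteristic zero.

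\begin{problem}
In characteristic zero, is $\oprank(T)\le C_d\,\drank(T)$ for all $d$-tensors?
\end{problem}

The answer is yes for $d\le3$, and Theorem~\ref{thm:4} misses it by a logarithm for $d=4$. The method of Sec.~\ref{sec:p} does not carry over directly, because Lemma~\ref{lem:dade} has no analogue for polynomial rings. For example, every nonzero linear form acts injectively on $\C[x,y,z]/(x^2+y^2+z^2)$, yet this module has a relation in degree $2$. We also do not know whether the constant in the upper bound of Theorem~\ref{intro:p} can be made independent of $p$.

\end{document}
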